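\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\bf\Large A short BAR proof of steady-state convergence for multiclass queueing networks with SBP service policies}
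\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braverman, Dai and Miyazawa proved that the scaled stationary queue lengths of a multiclass network under a static-buffer-priority (SBP) discipline converge in heavy traffic to the stationary distribution of a reflecting Brownian motion. Their theorem assumes stability, state space collapse, a tight reflection matrix, and $2+\delta_0$ moments for the inter-arrival and service times.

We give a short proof of this theorem. The basic adjoint relationship (BAR) of the network is applied to a smooth function of one explicit, piecewise linear statistic of the state, and a Taylor expansion produces the Brownian BAR. No Palm calculus and no implicitly defined exponents are needed. The proof uses only second moments, which answers a question left open by those authors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

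This paper gives a short proof of the heavy-traffic, steady-state convergence theorem of \cite{BDM25} for multiclass queueing networks under static-buffer-priority (SBP) disciplines. The limit in that theorem is the stationary distribution of a semimartingale reflecting Brownian motion (SRBM). Our main result, Theorem~\ref{thm:main}, has the same conclusion under slightly weaker assumptions. We refer to \cite{BDM25} as BDM, with the numbering of its arXiv version. Below we review the background, describe what is new in the proof, and identify what is borrowed.

Brownian models of multiclass networks go back to \cite{Harr88}, and \cite{Bram98} and \cite{Will98} developed the general method for proving process convergence to them. Convergence of stationary distributions needs a further argument. For generalized Jackson networks, \cite{GZ06} and \cite{BL09} supplied one by justifying an interchange of limits. \cite{Gurv14} and \cite{YY18} carried that method over to multiclass networks.

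The BAR approach of \cite{Miya15} and \cite{BDM17} starts instead from the stationary equation of the network, known as its basic adjoint relationship (BAR). Its test functions are exponential in the queue lengths and in the truncated remaining times. The exponents of the remaining times are defined implicitly, so that the jump terms of the BAR vanish.

In a multiclass network the exponents of the high-priority queues can be positive, and such a test function is then unbounded. BDM restore boundedness by truncating the high-priority queue lengths at $1/r$, where $r$ is the heavy-traffic parameter. This truncation spoils the cancellation of jumps at order $r$, whereas the Brownian BAR appears at order $r^2$. They therefore prove that the truncation level is reached with probability $o(r)$ under every Palm distribution. The Palm form of the BAR has since been developed by \cite{Miya24} and applied to SBP networks in multi-scale heavy traffic by \cite{DH24}. We know of no shorter proof of the BDM theorem than the original one.

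Our contributions are as follows.
\begin{itemize}
\item Three parts of the BDM proof are removed.
\begin{enumerate}
\item[(a)] We cut off the exponent as a whole, smoothly, and leave the queue lengths untruncated. The first-order cancellation then holds in every state. Beyond the cutoff a jump costs only $O(r^2)$, so it suffices that this region has vanishing probability. State space collapse (SSC) under Palm distributions (Section 8.3 of BDM) is not needed.
\item[(b)] The coefficients of the remaining times are explicit. The construction and uniform expansion of the implicit exponents (Section 7.2 and Appendix C of BDM) are not needed.
\item[(c)] We move the high-priority exponents by $O(r)$ so that the drift depends only on which servers are idle. The boundary transforms of the high-priority classes never appear, and the first-order limit that identifies them (Section 7.5 of BDM) is not needed.
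\end{enumerate}
\item The theorem is strengthened.
\begin{enumerate}
\item[(d)] Finite second moments suffice. BDM state this condition as their Assumption 5.1b and leave its sufficiency open.
\item[(e)] Uniform integrability of the high-priority queues is relaxed to a tail estimate.
\end{enumerate}
\end{itemize}

Several ingredients are not ours. The general form of the exponent comes from \cite{Miya15} and \cite{BDM17}, and our coefficients are essentially the quadratic Taylor polynomials of theirs. \cite{BS24} compensate a workload or queue length by remaining times and expand smooth functions of the result. They handle the second-order jump terms by Palm inversion. Adding a small correction to a test function to cancel a fast term is the perturbed test function method; see \cite{Kush84}. The slowly shrinking truncation behind (d) is the familiar one from proofs of the central limit theorem. The limiting choice of the high-priority exponents and the tightness argument of Appendix~\ref{app:tight} are due to BDM, and we prove what we use of them. Apart from textbook probability, the only result we quote is the uniqueness theorem for the Brownian BAR, Lemma~\ref{lem:unique}. It concerns the limit alone, and BDM also quote it in order to define that limit.

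There are seven sections. Section~\ref{sec:pilot} illustrates the test function on a small network. Sections~\ref{sec:network}--\ref{sec:main} present the model, the Brownian BAR, and Theorem~\ref{thm:main}. Section~\ref{sec:bar} derives the BAR of the network and constructs the test function, and Section~\ref{sec:proof} proves the theorem. Tightness is treated in Appendix~\ref{app:tight}.

\section{A two-station, five-class reentrant line}
\label{sec:pilot}

This section is an illustration and is not used in the proof. In the pilot example of BDM, jobs arrive at rate $1-r$ and pass through classes $1,\dots,5$ in order. Station 1 serves classes $5,3,1$ and station 2 serves classes $2,4$, listed in decreasing priority. The mean service times $m_k=1/\mu_k$ satisfy $m_1+m_3+m_5=m_2+m_4=1$ and $m_5<m_4$.

Let $z_k$ be the number of class $k$ jobs. Let $u_0$ be the remaining inter-arrival time and $u_k$ the remaining class $k$ service time, each in units of its mean. Ignoring truncation, our statistic is
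\[
Y=r\Big(\sum_{k=1}^5\theta_kz_k-\sum_{k=0}^5\kappa_ku_k\Big),\qquad
\kappa_k=\theta_{k+1}-\theta_k+r\sigma_k,\quad \theta_0=\theta_6=0 .
\]
When $u_k$ expires and is renewed, $Y$ makes a jump with mean $-r^2\sigma_k$. We choose $\sigma_k$ so that the second moment of this jump is $2r^2\sigma_k+o(r^2)$. The two contributions then cancel in the expansion of $e^Y$.

Between jumps, service of class $k$ contributes $r\mu_k\kappa_k$ to the slope of $Y$. Given $\theta_1,\theta_4\le0$, we determine $\theta_2,\theta_3,\theta_5$ from the three linear equations
\[
\mu_1\kappa_1=\mu_3\kappa_3=\mu_5\kappa_5,\qquad \mu_2\kappa_2=\mu_4\kappa_4 .
\]
The slope of $Y$ then depends only on which servers are idle. Solving these equations gives
\[
-\mu_1\kappa_1=\frac{m_4\theta_1-\theta_4}{m_4-m_5}+O(r),\qquad
-\mu_4\kappa_4=\frac{\theta_4-m_5\theta_1}{m_4-m_5}+O(r),
\]
from which the two reflection directions can be read. Since $\theta_2,\theta_3,\theta_5$ may be positive, we will replace $e^Y$ by $\psi(Y)$, where $\psi$ is bounded, smooth, and equal to the exponential on $(-\infty,1]$.

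\section{Multiclass queueing networks}
\label{sec:network}

The network has $J$ single-server stations and a set $\cK=\{1,\dots,K\}$ of job classes. Class $k$ is served at station $s(k)$, and the classes in $\cE\subset\cK$ have external arrivals. The network is driven by mutually independent i.i.d.\ sequences with generic elements $T_{e,k}$ for $k\in\cE$, and $T_{s,k}$ and $\Phi^{(k)}$ for $k\in\cK$.

The variables $T_{e,k}$ and $T_{s,k}$ are nonnegative with mean one. Class $k$ has inter-arrival times $T_{e,k}/\lambda_k$ and service times $m_kT_{s,k}$. We put $\mu_k=1/m_k$, and $\lambda_k=0$ for $k\notin\cE$. The routing vector $\Phi^{(k)}$ equals the unit vector $e^{(\ell)}$ with probability $P_{k\ell}$, in which case the job that has completed service joins class $\ell$. Otherwise $\Phi^{(k)}=0$ and the job leaves. The matrix $I-P$ is invertible.

\paragraph{Service discipline.}
The classes at each station are strictly ranked. Each server works on the first job of its highest-ranked nonempty class, and interrupted services are later resumed. Let $\cL$ consist of the lowest class at each station, and let $\cH=\cK\setminus\cL$. For $k\in\cH$, let $k-$ be the class ranked immediately below $k$. We write $z=(z_L,z_H)$ for the corresponding blocks of a vector $z\in\R^K$, and $|\cdot|$ for the $\ell^1$ norm. For $\ell\in\cL$, let $\iota_\ell(z)$ be the indicator that station $s(\ell)$ is empty.

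\paragraph{Traffic equations.}
The vector $\alpha$ of total arrival rates is the unique solution of $\alpha=\lambda+P^T\alpha$. The load of station $j$ is $\rho_j=\sum_{k:s(k)=j}\alpha_km_k$.

\paragraph{Markov process.}
We treat arrivals and services alike by means of a set $\cI$ of \emph{clocks}. There is an arrival clock $(e,k)$ for each $k\in\cE$ and a service clock $(s,k)$ for each $k\in\cK$, with the following data.
\begin{center}
\begin{tabular}{c|ccccc}
clock $i$ & speed $a_i$ & activity $\chi_i(z)$ & reset $T_i$ & queue jump $V_i$ & rate $\gamma_i$\\ \hline
$(e,k)$ & $\lambda_k$ & $1$ & $T_{e,k}$ & $e^{(k)}$ & $\lambda_k$\\
$(s,k)$ & $\mu_k$ & $1(\text{class $k$ is in service})$ & $T_{s,k}$ & $\Phi^{(k)}-e^{(k)}$ & $\alpha_k$
\end{tabular}
\end{center}
With $v_i=\E[V_i]$, the traffic equations and the non-idling property read
\begin{equation}\label{eq:flow}
\sum_{i\in\cI}\gamma_iv_i=0,\qquad \sum_{k:s(k)=s(\ell)}\chi_{s,k}(z)=1-\iota_\ell(z),\quad \ell\in\cL .
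\end{equation}

Let $Z(t)$ be the vector of job counts, and let $U_i(t)$ be $a_i$ times the remaining inter-arrival or service time of clock $i$. For an empty class, the remaining service time is that of its next job. Then $X(t)=(Z(t),U(t))$ is the right-continuous Markov process of BDM, with the remaining times rescaled.

Between events, $Z$ is constant and $U_i$ decreases at rate $a_i\chi_i(Z)$. When $U_i$ runs out, clock $i$ \emph{rings}: $V_i$ is added to $Z$, and $U_i$ is reset from $0$ to $T_i$. Here $(T_i,V_i)$ is the next unused pair of the driving sequences, so it is independent of everything before the ring. Simultaneous rings are executed one at a time in a fixed order.

\section{The BAR of an SRBM}
\label{sec:srbm}

Let $R$ and $\Sigma$ be $\cL\times\cL$ matrices, let $R^{(\ell)}$ be column $\ell$ of $R$, and let $b\in\R^\cL$ be positive. The matrix $R$ is \emph{completely-$\mathcal S$} if every principal submatrix maps some nonnegative vector to a positive one.

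Call $(\nu,\nu_\ell;\ell\in\cL)$ \emph{admissible} if all its members are probability measures on $\R_+^\cL$ and $\nu_\ell$ is carried by $\{x:x_\ell=0\}$. Write $\phi(\theta)=\int e^{\br{\theta,x}}\nu(dx)$, and define $\phi_\ell$ from $\nu_\ell$ in the same way. The Brownian BAR is
\begin{equation}\label{eq:srbm}
\br{\theta,\Sigma\theta}\phi(\theta)+\sum_{\ell\in\cL}b_\ell\br{\theta,R^{(\ell)}}\big(\phi_\ell(\theta)-\phi(\theta)\big)=0,\qquad \theta\in\R^\cL_- .
\end{equation}
The next lemma is due to \cite{DK94}. In this transform form it is Lemma 1(b) of \cite{DMW14}, combined with the uniqueness of the stationary distribution of an SRBM.

\begin{lemma}\label{lem:unique}
If $\Sigma$ is positive definite and $R$ is completely-$\mathcal S$, then \eqref{eq:srbm} has at most one admissible solution. For such a solution, $\nu$ is the stationary distribution of the SRBM with reflection matrix $R$, drift $-Rb$, and covariance matrix $2\Sigma$.
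\end{lemma}

The factor 2 appears because we keep the normalization of \eqref{eq:srbm} used by BDM. The following definition is also theirs.

\begin{definition}[Tight system]\label{def:tight}
Consider unknowns $p_D,p_D^{(\ell)}\in[0,1]$, indexed by $D\subset\cL$ and $\ell\in\cL$, that are nonincreasing in $D$ and satisfy $p_\emptyset=p_\emptyset^{(\ell)}=1$, $p_D^{(\ell)}=p^{(\ell)}_{D\setminus\{\ell\}}$, and
\begin{equation}\label{eq:tight}
\sum_{\ell\in\cL}b_\ell R_{k\ell}\big(p_D^{(\ell)}-p_D\big)=0,\qquad k\in D\subset\cL .
\end{equation}
The pair $(R,b)$ is \emph{tight} if these conditions force every unknown to equal $1$.
\end{definition}

Tightness turns approximate solutions of \eqref{eq:srbm} into a limit theorem. We prove this in Appendix~\ref{app:tight}.

\begin{lemma}\label{lem:tight}
Let $\Sigma$ be positive definite, $R$ completely-$\mathcal S$, and $(R,b)$ tight. Let $(\nu^{(r)},\nu^{(r)}_\ell;\ell\in\cL)$ be admissible families for which the left side of \eqref{eq:srbm} tends to $0$ as $r\downarrow0$, for each $\theta\in\R_-^\cL$. Then \eqref{eq:srbm} has exactly one admissible solution, and $\nu^{(r)}$ converges weakly to its first member $\nu$.
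\end{lemma}

\section{Heavy-traffic assumptions and main result}
\label{sec:main}

We list five assumptions, state the theorem, and then compare it with that of BDM. The networks are indexed by $r\in(0,1]$. They share the set $\cE$, the priority ranking, and the driving sequences. Only $\lambda^{(r)}$ and $m^{(r)}$ vary.

\begin{assumption}\label{as:moment}
The variances $c^2_{e,k}=\Var(T_{e,k})$, $k\in\cE$, and $c^2_{s,k}=\Var(T_{s,k})$, $k\in\cK$, are finite.
\end{assumption}

\begin{assumption}\label{as:ht}
We have $\lambda^{(r)}=\lambda-r\lambda^*$ and $m^{(r)}=m-rm^*$, where $\lambda\ge0$ and $m>0$. With $\alpha=(I-P^T)^{-1}\lambda$ and $\alpha^*=(I-P^T)^{-1}\lambda^*$, each $\ell\in\cL$ satisfies
\[
\sum_{k:s(k)=s(\ell)}\alpha_km_k=1,\qquad b_\ell\equiv\sum_{k:s(k)=s(\ell)}\big(\alpha_km_k^*+\alpha_k^*m_k\big)>0 .
\]
\end{assumption}
It follows that
\begin{equation}\label{eq:beta}
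\beta^{(r)}_\ell\equiv1-\rho^{(r)}_{s(\ell)}=rb_\ell+O(r^2),\qquad \ell\in\cL .
\end{equation}

\begin{assumption}\label{as:stable}
For each $r$, the process $X^{(r)}(\cdot)$ has a stationary distribution.
\end{assumption}
Let $X^{(r)}=(Z^{(r)},U^{(r)})$ have such a distribution.

\begin{assumption}\label{as:ssc}
For each $\varepsilon>0$, $\Prob\{r|Z^{(r)}_H|>\varepsilon\}=o(r)$ as $r\downarrow0$.
\end{assumption}

Let $B$ be the $K\times K$ matrix with $B_{k-,k}=1$ for $k\in\cH$ and zeros elsewhere. With $\mu_k=1/m_k$, put
\[
A=(I-P^T)\diag(\mu)(I-B)=\begin{pmatrix}A_L&A_{LH}\\A_{HL}&A_H\end{pmatrix}.
\]

\begin{assumption}\label{as:R}
The block $A_H$ is invertible, $R=A_L-A_{LH}A_H^{-1}A_{HL}$ is completely-$\mathcal S$, and $(R,b)$ is tight.
\end{assumption}

Given $\theta_L\in\R^\cL$, set $\theta_H=-(A_H^{-1})^TA_{LH}^T\theta_L$ and $\theta=(\theta_L,\theta_H)$. Block multiplication gives
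\begin{equation}\label{eq:theta}
(A^T\theta)_H=0,\qquad (A^T\theta)_L=R^T\theta_L .
\end{equation}
The symmetric matrix $\Sigma$ is defined by
\begin{equation}\label{eq:Sigma}
\br{\theta_L,\Sigma\theta_L}=\frac12\sum_{k\in\cE}\lambda_kc_{e,k}^2\theta_k^2
+\frac12\sum_{k\in\cK}\alpha_k\Big[\Var\br{\theta,\Phi^{(k)}}+c_{s,k}^2\big(\theta_k-(P\theta)_k\big)^2\Big].
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:moment}--\ref{as:R} hold and that $\Sigma$ is positive definite. Then \eqref{eq:srbm} has a unique admissible solution $(\nu,\nu_\ell;\ell\in\cL)$, and
\[
rZ^{(r)}\Rightarrow(Z_L^*,0_H)\quad\text{as }r\downarrow0,
\]
where $Z_L^*$ has distribution $\nu$.
\end{theorem}

This contains Theorem 5.1 of BDM. The data $(R,\Sigma,b)$ and Assumptions~\ref{as:ht} and~\ref{as:R} are the same as theirs. In place of Assumptions~\ref{as:moment} and~\ref{as:stable}, they require $2+\delta_0$ moments and a unique stationary distribution. In place of Assumption~\ref{as:ssc}, they require uniform integrability of $\{Z_k^{(r)}\}$ for $k\in\cH$, which gives
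\[
\Prob\{r|Z_H^{(r)}|>\varepsilon\}\le\frac r\varepsilon\,\E\big[|Z_H^{(r)}|\,1(|Z_H^{(r)}|>\varepsilon/r)\big]=o(r).
\]
For conditions under which SSC and tightness hold, see \cite{CDZ22} and \cite{DJM24}.

\section{The BAR of the network}
\label{sec:bar}

From now on we work in the $r$th network, started from its stationary distribution independently of the driving sequences. We drop the superscript $(r)$ from $X$, $a_i$, $\gamma_i$, and $\beta_\ell$.

\subsection{Stationary equation and event rates}

Let $N_i$ be the number of rings of clock $i$ in $(0,1]$, and let $X_{i,n}$ be the state just before its $n$th ring. All speeds are at most some $\bar a$ that does not depend on $r$. Hence
\begin{equation}\label{eq:N}
\sum_{i\in\cI}N_i\le N\equiv\sum_{i\in\cI}\Big(1+\#\{n\ge1:T_i(1)+\dots+T_i(n)\le\bar a\}\Big).
\end{equation}
The variable $N$ does not depend on $r$, and $\E[N]<\infty$ because renewal functions are finite.

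For a function $F$ of $x=(z,u)\in\R^K\times\R^\cI$ and a state $x$, define
\[
\cA F(x)=\lim_{t\downarrow0}\frac{F\big(z,(u_i-ta_i\chi_i(z))_{i\in\cI}\big)-F(x)}{t},\qquad
\Delta_iF(x)=\E\big[F(z+V_i,u+T_ie^{(i)})\big]-F(x).
\]
The BAR below is a rate conservation law in the sense of \cite{Miya94}.

\begin{lemma}\label{lem:bar}
If $F$ is Lipschitz and $\cA F$ exists at every state, then
\begin{equation}\label{eq:bar}
\E[\cA F(X)]+\sum_{i\in\cI}\E\Big[\sum_{n=1}^{N_i}\Delta_iF(X_{i,n})\Big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The difference $F(X(1))-F(X(0))$ equals $\int_0^1\cA F(X(t))\,dt$ plus the sum of the jumps of $F$ at the rings in $(0,1]$. The integrand is bounded. The jump at the $n$th ring of clock $i$ is at most a constant times $1+T_i(n)$ in absolute value, and $(T_i(n),V_i(n))$ is independent of $\{N_i\ge n\}$ and $X_{i,n}$. By \eqref{eq:N} the sum of the absolute jumps is integrable, so each jump may be replaced in expectation by $\Delta_iF(X_{i,n})$. Thus the difference is integrable, and its mean is the left side of \eqref{eq:bar}.

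An integrable difference of two identically distributed variables has mean zero. To see this, truncate both variables at $\pm M$ and let $M\to\infty$, using dominated convergence.
\end{proof}

\begin{lemma}\label{lem:rates}
For $i\in\cI$, $\ell\in\cL$, and $\tau>0$,
\[
a_i\E[\chi_i(Z)]=\gamma_i,\qquad \E[\iota_\ell(Z)]=\beta_\ell,\qquad
a_i\E[\chi_i(Z)1(U_i>\tau)]=\gamma_i\E[(T_i-\tau)^+].
\]
\end{lemma}

\begin{proof}
Taking $F=u_i$ in \eqref{eq:bar} gives $a_i\E[\chi_i(Z)]=\E[N_i]$. For an arrival clock this says $\E[N_i]=\gamma_i$. Taking $F=z_k$ for each $k$ gives $\sum_i\E[N_i]v_i=0$. So the service completion rates solve the traffic equations, and $\E[N_i]=\gamma_i$ for all $i$. This proves the first identity. The second follows from the first and \eqref{eq:flow}. For the third, take $F=(u_i-\tau)^+$.
\end{proof}

\subsection{The test function}
\label{sec:test}

Fix $\theta_L\in\R_-^\cL$, and let $\theta$ be as in \eqref{eq:theta}. Define
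\[
\sigma_i=\tfrac12\E\big[\br{\theta,V_i-T_iv_i}^2\big],\qquad q^{(r)}=\sum_{i\in\cI}\gamma_i\sigma_i .
\]
Since $T_i$ and $V_i$ are independent, $2\sigma_i=\Var\br{\theta,V_i}+\br{\theta,v_i}^2\Var(T_i)$. Comparison with \eqref{eq:Sigma} shows that $q^{(r)}\to\br{\theta_L,\Sigma\theta_L}$ as $r\downarrow 0$.

The next lemma chooses the coefficients of our statistic so that the high-priority classes disappear from its drift.

\begin{lemma}\label{lem:drift}
For small $r$ there are vectors $\theta^{(r)}=(\theta_L,\theta_H^{(r)})\to\theta$ and numbers $w_\ell\to\br{\theta_L,R^{(\ell)}}$, $\ell\in\cL$, such that the coefficients $\kappa_i=\br{\theta^{(r)},v_i}+r\sigma_i$ satisfy
\begin{equation}\label{eq:drift}
\sum_{i\in\cI}\kappa_ia_i\chi_i(z)=rW(z),\qquad\text{where}\quad
W(z)=q^{(r)}+\frac1r\sum_{\ell\in\cL}w_\ell\big(\iota_\ell(z)-\beta_\ell\big).
\end{equation}
\end{lemma}

\begin{proof}
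Let $\kappa_s$ and $\sigma_s$ be the $K$-vectors of the $\kappa_i$ and $\sigma_i$ of the service clocks, so that $\kappa_s=(P-I)\theta^{(r)}+r\sigma_s$. Let $A^{(r)}$ be $A$ with $\mu^{(r)}$ in place of $\mu$, and set
\[
w=(B-I)^T\diag(\mu^{(r)})\kappa_s=(A^{(r)})^T\theta^{(r)}+r(B-I)^T\diag(\mu^{(r)})\sigma_s .
\]
Since $A^{(r)}\to A$ and $A_H$ is invertible, the linear system $w_H=0$ determines $\theta_H^{(r)}$ for small $r$. By \eqref{eq:theta}, $\theta^{(r)}\to\theta$ and $w_L\to R^T\theta_L$.

In coordinates,
\[
w_k=\mu^{(r)}_{k-}\kappa_{s,k-}-\mu^{(r)}_k\kappa_{s,k}\quad(k\in\cH),\qquad
w_\ell=-\mu^{(r)}_\ell\kappa_{s,\ell}\quad(\ell\in\cL).
\]
So $w_H=0$ means that $\mu^{(r)}_k\kappa_{s,k}=-w_\ell$ for every class $k$ at station $s(\ell)$. By \eqref{eq:flow}, the left side of \eqref{eq:drift} is therefore a constant plus $\sum_\ell w_\ell\iota_\ell(z)$. The same is true of the right side. The constants agree because, by Lemma~\ref{lem:rates} and \eqref{eq:flow}, both sides have stationary mean $\sum_i\kappa_i\gamma_i=rq^{(r)}$.
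\end{proof}

We next choose a truncation level $\tau=\tau_r$ for the remaining times. Let
\[
\delta_r=r+\sum_{i\in\cI}\E\big[T_i^21(T_i>r^{-1/2})\big],\qquad \tau=\sqrt{\delta_r}/r\ge r^{-1/2}.
\]
Assumption~\ref{as:moment} gives $\delta_r\to0$, and $\E[(T_i-\tau)^+]\le\delta_r/\tau=r\sqrt{\delta_r}$. Thus
\begin{equation}\label{eq:tau}
\tau\to\infty,\qquad r\tau\to0,\qquad \E[(T_i-\tau)^+]=o(r).
\end{equation}

Finally, fix $\psi\in C^3(\R)$ such that $\psi$ and its first three derivatives are bounded and $\psi(y)=e^y$ for $y\le1$. Our test function is
\begin{equation}\label{eq:F}
F(x)=\psi(Y(x)),\qquad Y(x)=r\br{\theta^{(r)},z}-r\sum_{i\in\cI}\kappa_i(u_i\wedge\tau).
\end{equation}
It satisfies the conditions of Lemma~\ref{lem:bar}.

Below, $r$ is small and $C$ denotes constants that depend neither on $r$ nor on the state. Since $\theta^{(r)}$ and the $\kappa_i$ are bounded, every state satisfies
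\begin{equation}\label{eq:close}
\big|Y(x)-r\br{\theta_L,z_L}\big|\le Cr\big(|z_H|+\tau\big).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Outline}

Let $\phi^{(r)}$ be the Laplace transform of the law of $rZ_L$. For $\ell\in\cL$, let $\phi_\ell^{(r)}$ be that of its conditional law given $\iota_\ell(Z)=1$. By \eqref{eq:beta} and Lemma~\ref{lem:rates}, these laws are well defined for small $r$, and they form an admissible family.

\begin{proposition}\label{pro:abar}
For each $\theta_L\in\R^\cL_-$, as $r\downarrow0$,
\[
\br{\theta_L,\Sigma\theta_L}\phi^{(r)}(\theta_L)+\sum_{\ell\in\cL}b_\ell\br{\theta_L,R^{(\ell)}}\big(\phi_\ell^{(r)}(\theta_L)-\phi^{(r)}(\theta_L)\big)\to0 .
\]
\end{proposition}

Given the proposition, Lemma~\ref{lem:tight} shows that \eqref{eq:srbm} has a unique admissible solution and that $rZ_L\Rightarrow Z_L^*$. Assumption~\ref{as:ssc} gives $rZ_H\Rightarrow0$, and Theorem~\ref{thm:main} follows.

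To prove the proposition, we insert \eqref{eq:F} into \eqref{eq:bar} and proceed in three steps.
\begin{description}
\item[(Step 1)] The first term of \eqref{eq:bar} is $r^2\E[\psi'(Y(X))W(Z)]+o(r^2)$.
\item[(Step 2)] The jump terms of \eqref{eq:bar} are $o(r^2)$. Hence $\E[\psi'(Y(X))W(Z)]\to0$.
\item[(Step 3)] In this limit, $\psi'(Y(X))$ can be replaced by $e^{r\br{\theta_L,Z_L}}$.
\end{description}

\subsection{The drift term (Step 1)}

By the chain rule and \eqref{eq:drift},
\begin{align*}
\cA F(x)&=r\psi'(Y(x))\sum_{i\in\cI}\kappa_ia_i\chi_i(z)1(u_i\le\tau)\\
&=r^2\psi'(Y(x))W(z)-r\psi'(Y(x))\sum_{i\in\cI}\kappa_ia_i\chi_i(z)1(u_i>\tau).
\end{align*}
By Lemma~\ref{lem:rates} and \eqref{eq:tau}, the last term has expectation $o(r^2)$.

\subsection{The jump terms (Step 2)}

Let $x$ be a state with $u_i=0$. A ring of clock $i$ adds $rD_i$ to $Y(x)$, where
\[
D_i=\br{\theta^{(r)},V_i}-\kappa_i(T_i\wedge\tau).
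\]
The law of $D_i$ does not depend on $x$. Its moments satisfy
\begin{align*}
\E[D_i]&=-r\sigma_i+\kappa_i\E[(T_i-\tau)^+]=-r\sigma_i+o(r),\\
\E[D_i^2]&=2\sigma_i+o(1),\\
r\E[|D_i|^3]&\le Cr\tau\,\E[D_i^2]=o(1).
\end{align*}
The first line uses the definition of $\kappa_i$ and \eqref{eq:tau}. The second follows by dominated convergence, since $D_i\to\br{\theta,V_i-T_iv_i}$ and $|D_i|\le C(1+T_i)$. The third uses $|D_i|\le C\tau$. Taylor's formula now gives, uniformly in $x$,
\begin{equation}\label{eq:jump}
\Delta_iF(x)=r^2\sigma_i\big(\psi''(Y(x))-\psi'(Y(x))\big)+o(r^2).
\end{equation}
The difference $\psi''-\psi'$ is bounded, and it vanishes on $(-\infty,1]$.

Each ring raises $|z_H|$ by at most one. Since $\theta_L\le0$, \eqref{eq:N} and \eqref{eq:close} show that, for all $i$ and $n\le N_i$,
\[
Y(X_{i,n})\le\zeta_r\equiv Cr\big(|Z_H(0)|+N+\tau\big).
\]
By Assumption~\ref{as:ssc} and \eqref{eq:tau}, $\zeta_r\to0$ in probability. Since $N$ is integrable and does not depend on $r$, \eqref{eq:jump} yields
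\[
\sum_{i\in\cI}\E\Big[\sum_{n=1}^{N_i}|\Delta_iF(X_{i,n})|\Big]\le Cr^2\E\big[N1(\zeta_r>1)\big]+o(r^2)\E[N]=o(r^2).
\]

\subsection{State space collapse (Step 3)}

Let $g=e^{r\br{\theta_L,Z_L}}$. Because $\theta_L\le 0$, we have $g=\psi'(r\br{\theta_L,Z_L})$. The function $\psi'$ is bounded and Lipschitz, so \eqref{eq:close} gives, for each $\varepsilon>0$,
\[
|\psi'(Y(X))-g|\le C(\varepsilon+r\tau)+C\,1(r|Z_H|>\varepsilon),
\]
with $C$ independent of $\varepsilon$. By \eqref{eq:drift}, \eqref{eq:beta}, and Lemma~\ref{lem:rates}, we have $\E|W(Z)|\le C$ and $|W|\le C/r$. Therefore
\[
\E\big[|\psi'(Y(X))-g|\,|W(Z)|\big]\le C(\varepsilon+r\tau)+\frac Cr\,\Prob\{r|Z_H|>\varepsilon\}.
\]
Let $r\downarrow0$ and then $\varepsilon\downarrow0$. By Assumption~\ref{as:ssc} the left side tends to zero, so Steps 1 and 2 give $\E[gW(Z)]\to0$. Now
\[
\E[gW(Z)]=q^{(r)}\phi^{(r)}(\theta_L)+\sum_{\ell\in\cL}\frac{\beta_\ell}{r}\,w_\ell\big(\phi^{(r)}_\ell(\theta_L)-\phi^{(r)}(\theta_L)\big).
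\]
The transforms are bounded by one, while $q^{(r)}\to\br{\theta_L,\Sigma\theta_L}$, $\beta_\ell/r\to b_\ell$, and $w_\ell\to\br{\theta_L,R^{(\ell)}}$. This proves Proposition~\ref{pro:abar}, and hence Theorem~\ref{thm:main}.\qed

\appendix
\section{Proof of Lemma~\ref{lem:tight}}
\label{app:tight}

This is the argument of Appendix A of BDM, which builds on \cite{BDM17}, written on the compact space $[0,\infty]^\cL$.

Every sequence $r\downarrow0$ has a subsequence along which $\nu^{(r)}$ and all the $\nu_\ell^{(r)}$ converge weakly on this space, to probability measures $\nu$ and $\nu_\ell$. Each $\nu_\ell$ is carried by the closed set $\{x_\ell=0\}$. For $\theta\le0$, the function $e^{\br{\theta,x}}$ is continuous on $[0,\infty]^\cL$, with the conventions $0\cdot\infty=0$ and $e^{-\infty}=0$. Hence the limits satisfy \eqref{eq:srbm}.

For $D\subset\cL$, put
\[
p_D=\nu\{x:x_k<\infty\text{ for all }k\in D\},\qquad
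p_D^{(\ell)}=\nu_\ell\{x:x_k<\infty\text{ for all }k\in D\}.
\]
All the conditions of Definition~\ref{def:tight} other than \eqref{eq:tight} are immediate. Let $y$ be positive on $D$ and zero elsewhere. Take $\theta=-ty$ in \eqref{eq:srbm}, divide by $t$, and let $t\downarrow0$. Since $\phi(-ty)\to p_D$ and $\phi_\ell(-ty)\to p_D^{(\ell)}$, we obtain
\[
\sum_{k\in D}y_k\sum_{\ell\in\cL}b_\ell R_{k\ell}\big(p_D^{(\ell)}-p_D\big)=0 .
\]
The positive numbers $y_k$ are arbitrary, so \eqref{eq:tight} holds. Tightness gives $p_\cL=p_\cL^{(\ell)}=1$. Thus the limits put no mass at infinity, they form an admissible solution of \eqref{eq:srbm}, and the convergence is weak convergence on $\R_+^\cL$. By Lemma~\ref{lem:unique} this solution is the same for every subsequence, which proves the lemma.\qed

\end{document}
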